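\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\curl}{\nabla\times}
\renewcommand{\div}{\mathrm{div}\,}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Existence of vortons]{Existence of vortons in Witten's model of superconducting strings}
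\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Witten's $U(1)\times U(1)$ model has vortons. These are stationary finite-energy solutions in $\R^3$ in which a closed vortex line of one scalar field is held up by a rotating condensate of the other. They were predicted by Davis and Shellard in 1988 and have been found numerically. In the ungauged model they exist if and only if the two fields are immiscible. Our construction allows any gauge coupling of the vortex field and a small electric charge of the condensate, and for a gauged vortex field it gives arbitrarily thin rings. It also gives three-dimensional Skyrmions of the two-component Gross--Pitaevskii system.
\end{abstract}

\maketitle

\section{Introduction}

Witten's model of {\em superconducting cosmic strings} \cite{Witten} consists of two complex scalar fields $\Phi,\Sigma$ and two Abelian gauge fields $A,U$ on Minkowski space, with the Lagrangian
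$$
\mathcal L=-|(\partial-igA)\Phi|^2-|(\partial-iqU)\Sigma|^2-\tfrac14F_{\alpha\beta}F^{\alpha\beta}-\tfrac14G_{\alpha\beta}G^{\alpha\beta}-P(|\Phi|,|\Sigma|).
$$
Here $F=dA$, $G=dU$, the constants $g,q\geq0$ are the gauge couplings, and
$$
P(\rho,u)=a^2(\rho^2-1)^2+b^2u^2(u^2-2\eta^2)+2ab\gamma\rho^2u^2 .
$$
The field $\Phi$ forms vortex lines, or strings. The field $\Sigma$ may condense in their cores and carry a current, and $U$ is the electromagnetic potential. The cases $q=0$ (neutral condensate) and $g=q=0$ (global model) are widely studied in their own right.

Let $\Phi=\phi(x)$ and $\Sigma=e^{-i\omega t}\sigma(x)$. Let $A$ be given by a static vector potential $\A$, and $U$ by static scalar and vector potentials $V$ and $\U$. With $D_\A:=\nabla-ig\A$ the field equations become
\begin{align}
-D_\A^2\phi+2a\big(a|\phi|^2-a+b\gamma|\sigma|^2\big)\phi&=0,\label{eq:phi}\\
\curl(\curl\A)&=2g\Im(\overline\phi D_\A\phi),\label{eq:A}\\
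-(\nabla-iq\U)^2\sigma+2b\big(b|\sigma|^2-b\eta^2+a\gamma|\phi|^2\big)\sigma&=(\omega-qV)^2\sigma,\label{eq:sigma}\\
\curl(\curl\U)&=2q\Im\big(\overline\sigma(\nabla-iq\U)\sigma\big),\label{eq:U}\\
-\Delta V&=2q(\omega-qV)|\sigma|^2.\label{eq:V}
\end{align}
A solution has {\em finite energy} if $\sigma\in H^1(\R^3)$ and $D_\A\phi$, $|\phi|^2-1$, $\curl\A$, $\curl\U$, $\nabla V$ are square integrable. Its Noether charge is $Q=2\int_{\R^3}(\omega-qV)|\sigma|^2\,dx$.

Davis and Shellard \cite{DS1,DS2} predicted that the angular momentum of the condensate can stop a loop of string from shrinking, and called such a loop a {\em vorton}. Vortons would be long-lived relics of the early universe, and they are used to constrain models of particle physics \cite{BCDT}. Numerical solutions came much later, see \cite{LS,RV,BS} for the global model and \cite{GRV,BC} for gauged ones. For $g=q=0$ the equations form the stationary two-component Gross--Pitaevskii system, and the same objects were found numerically as {\em Skyrmions} in Bose--Einstein condensates \cite{RA,BCS}. The review \cite{RV} describes the existence problem for such ring solitons.

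We know of no earlier proof that vortons exist. The closest rigorous results that we know concern spinning solitons of a single field, which contain no closed string \cite{BBR,BF}, and vortex rings of a single Gross--Pitaevskii equation, which are not at rest \cite{BOS}. The difficulty is that no topological invariant protects a vorton. The loop can be shrunk to a point through fields of finite energy, and replacing $(\phi,\A)$ by $(|\phi|,0)$ removes the string and lowers the energy.

We write $x=(y,z)\in\R^2\times\R$ and $y=r(\cos\theta,\sin\theta)$. We take $\phi$ and $V$ invariant and $\A$ equivariant under $\cO(2)\times\{1\}$, and we put
\begin{equation}\label{eq:ansatz}
\sigma=u(r,z)e^{im\theta},\qquad \U=\frac{h(r,z)}{r}(-x_2,x_1,0),
\end{equation}
with real $u,h$ and an integer $m\geq1$. Then \eqref{eq:sigma} and the curl-curl equation \eqref{eq:U} turn into Schr\"odinger equations with singular potentials,
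\begin{equation}\label{eq:singular}
\begin{aligned}
-\Delta u+\Big(\frac mr-qh\Big)^2u+2b\big(bu^2-b\eta^2+a\gamma|\phi|^2\big)u&=(\omega-qV)^2u,\\
-\Delta h+\frac h{r^2}&=2q\Big(\frac mr-qh\Big)u^2 .
\end{aligned}
\end{equation}
Let $\Gamma_R$ be the boundary of the half-disc $\{(r,z):r>0,\ r^2+z^2<R^2\}$, and let $n\neq0$ be an integer. A {\em vorton of type $(m,n)$} is a smooth finite-energy solution of \eqref{eq:phi}--\eqref{eq:V} with these symmetries such that $u>0$ for $r>0$, $\phi$ has no zeros on the axis or outside some ball, and $\phi$ has winding number $n$ along $\Gamma_R$ for large $R$, cf. \cite{RV}. In particular, $\phi$ vanishes on a circle around the axis.

Let $f_m(r)$ be the profile of the Ginzburg--Landau vortex of degree $m$. It is the increasing solution of
\begin{equation}\label{eq:limiting}
-\Delta f+\frac{m^2}{r^2}f=(1-f^2)f
\end{equation}
with $f_m(0)=0$ and $f_m(\infty)=1$, see \cite{HH}. We set
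$$
\gamma_m:=\sup\Big\{\frac{\int_{\R^2}\xi^2-\frac ba|\nabla\xi|^2\,dy}{\int_{\R^2}f_m^2\xi^2\,dy}\ :\ \xi\in H^1(\R^2)\setminus\{0\}\hbox{ radial}\Big\}
$$
and use the following assumptions.
\begin{enumerate}
\item[(P1)] $a,b,\gamma>0$ and $b\eta^2<a\min\{1,\gamma\}$.
\item[(P2)] $\gamma>1$.
\item[(P3)] $\gamma<\gamma_m$.
\end{enumerate}
Condition (P1) is part of the model: the vacuum is $|\Phi|=1$, $\Sigma=0$, and $\Sigma$ is massive there. Condition (P2) says that the two fields are immiscible. We show in Lemma \ref{lem:GL} that
\begin{equation}\label{eq:gamma}
\gamma_m>\max\Big\{1,\frac{am^2}{4b}\Big\}.
\end{equation}
So (P3) holds whenever $m^2\geq4b\gamma/a$, and it is compatible with (P2) for every $m\geq1$. Finally, let $\omega_0:=\sqrt{2b(a-b\eta^2)}$, and let $\omega_1:=\sqrt{2b(a\gamma-b\eta^2)}$ be the mass of $\Sigma$.

\begin{Th}\label{thm:main1}
Let $m\geq1$, $n\neq0$, $g\geq0$, and assume (P1)--(P3). For every sufficiently large $N$ there is $q_0>0$ such that for $0\leq q\leq q_0$ there exists a vorton of type $(m,n)$ with frequency $\omega\in(\omega_0,\omega_1)$ and charge $Q=2\omega N$. Moreover, $u=O(e^{-\alpha|x|})$ for every $\alpha<\sqrt{\omega_1^2-\omega^2}$.
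\end{Th}

Our starting point is the method of Bieganowski, Konysz and Mederski \cite{BKM} for semiclassical states of the curl-curl problem, which builds on \cite{BBR,GMS,Rabinowitz}. There a cylindrical ansatz replaces a field winding around the axis by a scalar function in the potential $1/r^2$. Only translations along the axis remain, and a solution is found in a singular limit by comparing minimal levels. No uniqueness or nondegeneracy is needed.

Here the singular limit is $N\to\infty$, and the singular potential has a new role. Fields whose energy is close to the minimal level of the problem {\em without} a string look like a large drop of the condensate. The term $m^2/r^2$ expels the condensate from a channel along the axis, and by (P3) the field $\phi$ fills this channel. Breaking the channel costs a fixed amount of energy, whereas twisting the phase of $\phi$ along it costs $o(1)$. Hence a low sublevel set splits into classes labelled by $n$, and we minimize in each of them. Minimization in such classes is known from the theory of permanent currents in multiply connected domains \cite{JM,RS,Almeida}. In our case the multiply connected region is created by the solution itself.

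The next result describes the shape of the solutions. Let $u_*:=\sqrt{a/b}$ and define $L$ by
$$
N=\tfrac43\pi u_*^2L^3.
$$
We write $s\lesssim t$ if $s\leq Ct$ for a constant $C$, and $s\simeq t$ if $s\lesssim t\lesssim s$.

\begin{Th}\label{thm:main2}
Let $n\neq0$ and assume (P1), (P2).
\begin{itemize}
\item[(a)] Fix $m$ satisfying (P3). As $N\to\infty$, the vortons constructed in Theorem \ref{thm:main1} satisfy $\omega^2-\omega_0^2\simeq1/L$ and, after translations along the axis,
$$
u(L\,\cdot)\to u_*\mathbf 1_{B_1},\qquad 1-|\phi(L\,\cdot)|\to\mathbf 1_{B_1}\qquad\hbox{in }L^2(\R^3).
$$
\item[(b)] Let $g>0$ and $\eps>0$. For every sufficiently large $m$, and $q\geq0$ small depending on $m$, there are $R>0$ and a vorton of type $(m,n)$ whose core $\{|\phi|\leq\frac12\}$ lies in $\{r\geq R\}$ and meets each meridian half-plane in a set of area at most $\eps R^2$.
\end{itemize}
\end{Th}

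In the global model the condition (P2) is sharp.

\begin{Th}\label{thm:main3}
Let $g=q=0$ and assume (P1). Vortons exist if and only if $\gamma>1$. If $\gamma\leq1$, then every smooth finite-energy solution of \eqref{eq:phi}, \eqref{eq:sigma}, symmetric or not and with any $\omega\in\R$, has $\sigma=0$ and constant $\phi$.
\end{Th}

For $g=q=0$ a vorton defines a map $(\phi,\sigma)/|(\phi,\sigma)|$ from $\R^3\cup\{\infty\}$ to $S^3$, of degree $\pm mn$. So Theorem \ref{thm:main1} also provides Skyrmions, including the one of unit degree when $1<\gamma<\gamma_1$.

We point out three limitations. The bound $q_0$ depends on $m$ and $N$. The rings in Theorem \ref{thm:main2}(b) are thin compared with their radius, but their cross-section grows with $m$. Our solutions are constrained local minimizers among cylindrically symmetric fields, and we make no claim about dynamical stability.

\section{Functional setting}

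Until the proof of Theorem \ref{thm:main3} we assume (P1) and (P2). We write $|\cdot|_s$ for the norm of $L^s(\R^3)$ and call a function of $(r,z)$ {\em symmetric}. For $p=(\rho,u)\in\R^2$ let
$$
W(p):=P(\rho,u)-\omega_0^2u^2=(a\rho^2+bu^2-a)^2+2ab(\gamma-1)\rho^2u^2 .
$$
In the quadrant $\rho,u\geq0$ the zeros of $W$ are $p_\infty:=(1,0)$ and $p_*:=(0,u_*)$. Both are nondegenerate, and $W(p)\simeq|p|^4$ for large $|p|$. Fix $u_1<u_2$ in $(u_*/\sqrt\gamma,u_*)$. In the quadrant we then have
\begin{equation}\label{eq:W1}
|p|^4\lesssim1+W(p),\qquad|p-p_\infty|^2\lesssim W(p)\hbox{ if }u\leq u_2,\qquad|p-p_*|^2\lesssim W(p)\hbox{ if }u\geq u_1 .
\end{equation}
In particular $|p-p_\infty|^2\lesssim W(p)+u^2$. For $p'\in\{p_\infty,p_*\}$ we also have
\begin{equation}\label{eq:W2}
W(p)\lesssim|p-p'|^2+|p-p'|^4\lesssim|p-p'|^2+W(p).
\end{equation}

Let $Y$ be the space of real symmetric $u\in H^1(\R^3)$ with $u/r\in L^2(\R^3)$, normed by $\|u\|^2:=|\nabla u|_2^2+|u/r|_2^2+|u|_2^2$. Smooth symmetric functions with compact support in $\{r>0\}$ are dense in $Y$. We call $|u|_2^2$ the {\em mass}. Let $\cP$ be the set of pairs $p=(\rho,u)$, with $\rho\in H^1_{loc}(\R^3)$ real and symmetric and $u\in Y$, for which
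$$
\cI(p):=\int_{\R^3}|\nabla\rho|^2+|\nabla u|^2+\frac{m^2}{r^2}u^2+W(p)\,dx<\infty.
$$
With $p\in\cP$ we always associate the function $w:=\min\{1,(|u|-u_1)_+/(u_2-u_1)\}$. By \eqref{eq:W1},
\begin{equation}\label{eq:w}
|\partial_iw|\lesssim\sqrt{W(p)}\,|\partial_iu|,\qquad i=1,2,3.
\end{equation}

Let $\cX$ be the set of triples $X=(\phi,\A,u)$, where $\phi\in H^1_{loc}(\R^3;\mathbb C)$ is symmetric, $\A\in\cD^{1,2}(\R^3;\R^3)$ is equivariant and divergence-free, $u\in Y$, and
$$
\cJ(X):=\int_{\R^3}|D_\A\phi|^2+\frac12|\curl\A|^2+|\nabla u|^2+\frac{m^2}{r^2}u^2+W(|\phi|,u)\,dx<\infty .
$$
The same integrals over a set $\Omega$ are denoted by $\cI(p;\Omega)$ and $\cJ(X;\Omega)$. With $p_X:=(|\phi|,|u|)$ and $\mathbf j:=\Im(\overline\phi D_\A\phi)$ we have
\begin{equation}\label{eq:split}
\cJ(X)=\cI(p_X)+\int_{\{\phi\neq0\}}\frac{|\mathbf j|^2}{|\phi|^2}\,dx+\frac12|\nabla\A|_2^2 .
\end{equation}
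Let $\widehat\phi(x)$ be the mean value of $\phi$ over $B_1(x)$. This is a continuous symmetric function. We put
$$
\Theta_X(x):=\cJ(X;B_1(x))+\|u\|^2_{L^2(B_1(x))}+\|\A\|^2_{L^6(B_1(x))}.
$$

\begin{Lem}\label{lem:local}
There is $\delta_1>0$ such that $\Theta_X(x)\leq\delta_1$ implies $|\widehat\phi(x)|>\frac34$. If \eqref{eq:phi} holds with $|\sigma|=|u|$, then it also implies $|\phi(x)-\widehat\phi(x)|<\frac14$. In this case any bound on $\Theta_X(x)$ gives a bound on $\phi$ in $C^{0,1/2}(B_{1/2}(x))$.
\end{Lem}

\begin{proof}
Let $B=B_1(x)$ and let $\Theta=\Theta_X(x)$ range in a bounded set. Since $a\big||\phi|^2-1\big|\leq\sqrt W+bu^2$ and $\nabla\phi=D_\A\phi+ig\A\phi$, the functions $|\phi|^2-1$ and $\nabla\phi$ are $O(\Theta^{1/2})$ in $L^2(B)$. By the Poincar\'e inequality so is $\phi-\widehat\phi(x)$, and the first claim follows.

Equation \eqref{eq:phi} has the form $\Delta\phi=2ig\A\cdot\nabla\phi+c(x)\phi$ with $c$ bounded in $L^3(B)$. Interior estimates bound $\phi$ first in $W^{2,3/2}\subset W^{1,3}$ and then in $H^2\subset C^{0,1/2}$ on smaller balls. Together with the $L^2$ estimate this gives the second claim.
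\end{proof}

Since $\Theta_X(x)\to0$ as $|x|\to\infty$, the function $\widehat\phi$ has no zeros outside a ball. If it has no zeros on the axis either, we define $\deg X$ as its winding number along $\Gamma_R$ for large $R$.

We shall deform $X$ by dilations
$$
X^t:=\big(\phi(\cdot/t),\ t^{-1}\A(\cdot/t),\ u^t\big),\qquad u^t:=u(\cdot/t),
$$
by changes of $u$, and by smooth compactly supported changes of $\phi$ and $\A$ followed by the gauge transformation that restores $\div\A=0$. Along these deformations $\widehat\phi$ varies continuously, and $\Theta_X\leq\delta_1$ outside a fixed ball. Hence the degree is constant as long as $\widehat\phi$ has no zeros on the axis.

The electromagnetic field is eliminated as follows. For $u\in Y$ let
\begin{align*}
\cK_q(u)&:=\min_\psi\int_{\R^3}(1-q\psi)^2u^2+\frac12|\nabla\psi|^2\,dx,\\
\cH_q(u)&:=\min_h\int_{\R^3}\Big(\frac mr-qh\Big)^2u^2+\frac12\Big(|\nabla h|^2+\frac{h^2}{r^2}\Big)dx,
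\end{align*}
where $\psi,h\in\cD^{1,2}(\R^3)$ are symmetric and $h/r\in L^2(\R^3)$. The unique minimizers $\psi_u,h_u$ solve linear equations, and we find
\begin{align*}
\cK_q(u)&=|u|_2^2-2q^2\big\langle u^2,(-\Delta+2q^2u^2)^{-1}u^2\big\rangle=\int_{\R^3}(1-q\psi_u)u^2\,dx,\\
\cH_q(u)&=\cH_0(u)-2q^2m^2\big\langle u^2/r,(-\Delta+r^{-2}+2q^2u^2)^{-1}(u^2/r)\big\rangle .
\end{align*}
The quadratic maps $u\mapsto u^2\in L^{6/5}\cap L^{3/2}$ and $u\mapsto u^2/r\in L^{6/5}$ are bounded on $Y$, and both operators are uniformly coercive. Therefore:
\begin{equation}\label{eq:small}
\parbox{0.85\textwidth}{$\cK_q-\cK_0$ and $\cH_q-\cH_0$ are $q^2$ times smooth functions of $(q,u)$ which are bounded, together with their derivatives, on bounded subsets of $\R\times Y$.}
\end{equation}
A change of variables gives
\begin{equation}\label{eq:scaling}
\cK_q(u^t)=t^3\cK_{qt}(u),\qquad\cH_q(u^t)=t\cH_{qt}(u).
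\end{equation}
We shall minimize
$$
\cJ_q(X):=\cJ(X)+\cH_q(u)-\cH_0(u)+\omega_0^2\big(\cK_0(u)-\cK_q(u)\big)
$$
under the constraint $\cK_q(u)=N$. For $q=0$ this means minimizing $\cJ$ at fixed mass.

\section{Estimates of the minimal level}

Fix $\kappa\geq1$. From now on we assume that
\begin{equation}\label{eq:adm}
m^2\leq\kappa L .
\end{equation}
Constants may depend on $a,b,\gamma,g,n,\kappa$. Unless we say otherwise, they do not depend on $m$, $L$ or the number $\delta\in(0,1]$ below. Let
$$
e:=\inf\{\cI(p):p\in\cP,\ |u|_2^2=N\},\qquad\lambda:=e/N,
$$
and
\begin{align*}
\cP_\delta&:=\big\{p\in\cP:\rho,u\geq0,\ \big||u|_2^2-N\big|\leq1,\ \cI(p)\leq e+\delta\big\},\\
\cS_\delta&:=\big\{X\in\cX:\big||u|_2^2-N\big|\leq1,\ \cJ(X)\leq e+\delta\big\}.
\end{align*}
By \eqref{eq:W1}, \eqref{eq:w} and Gagliardo's inequality $\int w^{3/2}\leq\prod_i|\partial_iw|_1^{1/2}$, every $p\in\cP$ satisfies
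\begin{equation}\label{eq:mass}
|u|_2^2\lesssim\cI(p)+|\{w=1\}|\lesssim\cI(p)+|\partial_zu|_2^{1/2}\,\cI(p)^{5/4}\lesssim\cI(p)+\cI(p)^{3/2}.
\end{equation}

\begin{Lem}\label{lem:level}
The following statements hold for large $L$.
\begin{itemize}
\item[(a)] $\cI(p)\geq e-\lambda(N-|u|_2^2)_+$ for all $p\in\cP$.
\item[(b)] $L^2\lesssim e\leq C_0\kappa^{1/5}L^2$, where $C_0$ depends only on $a,b,\gamma$. In particular $\lambda\simeq1/L$.
\item[(c)] For fixed $\beta\in(0,1)$ there is $c_0>0$ such that $\lambda|u|_2^2\leq(1-c_0)\cI(p)$ whenever $|u|_2^2\leq\beta N$.
\item[(d)] For $p\in\cP_1$ there is a ball $B$ of radius $\lesssim L$, centred on the axis, with $\int_Bu^2\,dx\gtrsim N$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $M=|u|_2^2$. We may assume that $M>0$.

(a) If $M\geq N$, the contraction $p(\cdot/t)$ with $t^3=N/M$ does not increase $\cI$, so $\cI(p)\geq e$. If $M<N$, we use $p(y,z/t)$ with $t=N/M$ and get
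\begin{equation}\label{eq:stretch}
\lambda M=e/t\leq\cI(p)-(1-t^{-2})|\partial_zu|_2^2 .
\end{equation}

(b) The lower bound follows from \eqref{eq:mass}. For the upper bound take a round solid torus of volume $|B_L|$ with radii $R=\kappa^{2/5}L$ and $S\simeq\kappa^{-1/5}L$. Note that $S\leq R/2$. Let $p=p_*$ in the torus and interpolate linearly to $p_\infty$ in a layer of width $1$ around it. The mass is at least $N$, and $\cI(p)\leq C(RS+m^2L^3R^{-2})\leq C_0\kappa^{1/5}L^2$ by \eqref{eq:adm}.

(c) We may assume that $\cI(p)\leq2\lambda M\lesssim M/L$. Then \eqref{eq:mass} gives $M^4\lesssim|\partial_zu|_2^2\,\cI(p)^5$, so
$$
|\partial_zu|_2^2/\cI(p)\gtrsim M^4/\cI(p)^6\gtrsim L^6/M^2\gtrsim1 .
$$
Now apply \eqref{eq:stretch} with $t\geq1/\beta$.

(d) By \eqref{eq:mass} and \eqref{eq:w} we have $|\{w=1\}|\gtrsim L^3$ and $|\nabla w|_1+|w|_1/L\lesssim L^2$. Tile $\R^3$ with cubes $K$ of side $L$. The Sobolev inequality on each cube gives
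$$
L^3\lesssim\int_{\R^3}w^{3/2}dx\lesssim L^2\sup_K\Big(\int_Kw^{3/2}dx\Big)^{1/3}.
$$
So some cube carries mass $\gtrsim N$. Its distance from the axis is $\lesssim L$, because only a bounded number of its rotated copies can be disjoint.
\end{proof}

By (a), for $p\in\cP_\delta$ and any $\widetilde p=(\widetilde\rho,\widetilde u)\in\cP$,
\begin{equation}\label{eq:quasi}
\cI(p)\leq\cI(\widetilde p)+\lambda\big(|u|_2^2-|\widetilde u|_2^2\big)_++\lambda+\delta .
\end{equation}
If $X\in\cS_\delta$, then $p_X\in\cP_\delta$, and (a) and \eqref{eq:split} give
\begin{equation}\label{eq:excess}
\int_{\{\phi\neq0\}}\frac{|\mathbf j|^2}{|\phi|^2}\,dx+\frac12|\nabla\A|_2^2\leq\lambda+\delta .
\end{equation}

For fixed $m$ the condensate fills a ball. The proof is the usual one for phase transitions \cite{Modica,FT}.

\begin{Lem}\label{lem:ball}
Let $m$ be fixed and $L\to\infty$. After a translation along the axis, every $p\in\cP_1$ satisfies
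$$
\int_{B_L}|p-p_*|^2\,dx+\int_{\R^3\setminus B_L}|p-p_\infty|^2\,dx=o(L^3),
$$
uniformly in $p$.
\end{Lem}

\begin{proof}
Let $d$ be the distance from $p_\infty$ in the quadrant with the length element $2\sqrt W\,|dp|$, and let $\tau:=d(p_*)>0$. Run through an almost shortest path with speed $\sqrt{W+\eps}$, $\eps$ small. This gives a Lipschitz curve $\Pi$, equal to $p_*$ on $(-\infty,0]$ and to $p_\infty$ near $+\infty$, with $\int_\R|\Pi'|^2+W(\Pi)$ as close to $\tau$ as we wish. Take $\Pi(|x|-L-1)$ and multiply its second component by $\min\{1,r\}$. This factor and the singular term contribute $O(L\log L)$ to $\cI$, and the mass exceeds $N$. Hence $e\leq4\pi\tau L^2+o(L^2)$.

Let $p\in\cP_1$ and $\Omega_t:=\{d(p)>t\}$ for $0<t<\tau$. The zeros of $W$ are nondegenerate, so
\begin{equation}\label{eq:twophase}
\int_{\Omega_t}|p-p_*|^2dx+\int_{\R^3\setminus\Omega_t}|p-p_\infty|^2dx\leq C_t\,\cI(p)=O(L^2),
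\end{equation}
locally uniformly in $t$. Thus $|\Omega_t|=(1+o(1))|B_L|$, and $\operatorname{Per}\Omega_t\geq(4\pi-o(1))L^2$ by the isoperimetric inequality. On the other hand, the coarea formula gives
$$
\int_0^\tau\operatorname{Per}\Omega_t\,dt\leq\int_{\R^3}2\sqrt{W(p)}\,|\nabla p|\,dx\leq\cI(p)\leq4\pi\tau L^2+o(L^2).
$$
So $\operatorname{Per}\Omega_t=(4\pi+o(1))L^2$ for some $t\in(\tau/3,2\tau/3)$.

By the quantitative isoperimetric inequality \cite{FMP}, the relative volume by which a set differs from a suitable ball is at most a constant times the square root of its isoperimetric deficit. Hence $|\Omega_t\triangle B_L(x_0)|=o(L^3)$ for some $x_0$. Since $\Omega_t$ is symmetric, $x_0$ is at distance $o(L)$ from the axis. We conclude by \eqref{eq:twophase}.
\end{proof}

We need a much better estimate inside the ball. It follows from an iteration of the kind used for density estimates \cite{CC}.

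\begin{Lem}\label{lem:iter}
Let $K,\eps>0$, let $G:[s_0,s_1]\to[0,\infty)$ be nondecreasing, and put $G_*:=\min\{G,G^{2/3}\}$. Suppose that $G_*(s)\leq K(G(s+1)-G(s))+\eps$ for $s_0\leq s\leq s_1-1$. Then either $G_*(s_0)\leq2\eps$ or $G(s_1)\geq c_K(s_1-s_0-K/\eps-2)_+^3$, where $c_K>0$ depends only on $K$.
\end{Lem}

\begin{proof}
If $G_*(s_0)>2\eps$, then $G(s+1)-G(s)\geq G_*(s)/(2K)\geq\eps/K$ for all $s$. After at most $K/\eps+1$ steps we have $G\geq1$. From then on $G^{1/3}$ grows by at least $\min\{1,1/(14K)\}$ in each step.
\end{proof}

\begin{Lem}\label{lem:inside}
In the situation of Lemma \ref{lem:ball},
$$
\int_{B_{L/4}}\rho^2+|\nabla\rho|^2\,dx=O\big((L\log L)^{3/2}\big).
$$
\end{Lem}

\begin{proof}
Here constants may depend on $m$. For $L/4\leq s\leq L$ let
$$
E(s):=\cI(p;B_s),\qquad G(s):=E(s)+\int_{B_s}|p-p_*|^2\,dx.
$$
By Lemma \ref{lem:ball}, $G(L)=o(L^3)$ and $1-w$ vanishes on at least half of $B_s$. The Sobolev--Poincar\'e inequality and \eqref{eq:w} give $|B_s\cap\{u\leq u_1\}|\lesssim E(s)^{3/2}$. So $G\lesssim E+E^{3/2}$ by \eqref{eq:W1}, and hence $G_*\lesssim E$.

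Let $p_0:=(0,u_*\min\{1,r\})$. Then $\cI(p_0;B_L)+\int_{B_L}|p_0-p_*|^2dx\lesssim L\log L$. For $s\leq L-1$ take $\widetilde p:=\chi p+(1-\chi)p_0$, where $\chi:=\min\{1,(|x|-s)_+\}$. By \eqref{eq:W2},
$$
\cI(\widetilde p;B_{s+1})\lesssim G(s+1)-G(s)+L\log L .
$$
Since $bu^2-a\leq\sqrt{W(p)}$, we have $u^2-\widetilde u^2\lesssim\sqrt{W(p)}+\mathbf 1_{\{r<1\}}$ in $B_{s+1}$. Thus
$$
\lambda\big(|u|_2^2-|\widetilde u|_2^2\big)_+\leq CL^{1/2}E(s+1)^{1/2}+C\leq\tfrac12E(s+1)+C'L .
$$
Now \eqref{eq:quasi} yields $E(s)\lesssim G(s+1)-G(s)+L\log L$. We apply Lemma \ref{lem:iter} on $[L/4,L]$ with $\eps\simeq L\log L$. Its second alternative contradicts $G(L)=o(L^3)$, and the first one is the claim.
\end{proof}

\section{The limiting problem}

If $\phi$ vanished inside the drop, then near the axis the condensate would be described by \eqref{eq:limiting} in $\R^3$. We show that (P3) rules this out.

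\begin{Lem}\label{lem:GL}
Let $f\in H^1_{loc}(\R^3)$ be symmetric and nonnegative, with $f/r\in L^2_{loc}(\R^3)$. If $f$ solves \eqref{eq:limiting} in $\{r>0\}$, then $f\leq f_m\leq r/\sqrt{r^2+m^2}$. Moreover, \eqref{eq:gamma} holds.
\end{Lem}

\begin{proof}
The function $F:=r/\sqrt{r^2+m^2}$ satisfies $m^2/r^2>1-F^2$ and
$$
-\Delta F+\frac{m^2}{r^2}F-(1-F^2)F=\Big(\frac{3m^2}{(r^2+m^2)^2}+\frac{m^4-m^2}{r^2(r^2+m^2)}\Big)F\geq0 .
$$
By Kato's inequality, $v:=(f-F)_+$ satisfies $-\Delta v+v^3\leq0$ in $\{r>0\}$. The same holds in $\R^3$, because $v\in H^1_{loc}$ and the axis has zero capacity. By \cite[Lemma 2]{Brezis}, a nonnegative $v\in L^3_{loc}(\R^3)$ with this property vanishes. So $f\leq F$, and in particular $f_m\leq F$.

Next consider the form
$$
\mathfrak q(\xi):=\int_{\R^3}|\nabla\xi|^2+\Big(\frac{m^2}{r^2}-1+3f_m^2\Big)\xi^2\,dx,\qquad\xi\in Y.
$$
Since $f_m$ is a positive solution of \eqref{eq:limiting}, we have $\mathfrak q(\xi)\geq2\int f_m^2\xi^2$. Clearly also $\mathfrak q(\xi)\geq\int(r^{-2}-1)\xi^2$. These two bounds give $\mathfrak q(\xi)\geq c|\xi|_2^2$ for some $c>0$.

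The bounded function $v:=(f-f_m)_+$ is a subsolution for the operator of $\mathfrak q$. Testing with $v\chi^2$ gives $c|v\chi|_2^2\leq|v\nabla\chi|_2^2$ for symmetric cut-off functions $\chi$, and by approximation for $\chi=e^{-\alpha|x|}$. With $\alpha^2<c$ we get $v=0$.

In the plane, logarithmic cut-offs $\xi$ that equal $1$ on the unit disc have arbitrarily small Dirichlet integral. Since $f_m<1$, this shows that $\gamma_m>1$. For $\xi=e^{-ar^2/(4b)}$, the bound $f_m<r/m$ shows that the quotient defining $\gamma_m$ exceeds $am^2/(4b)$.
\end{proof}

\begin{Th}\label{thm:barrier}
There is $\delta_2>0$ such that the following holds for large $L$ and all $m$ satisfying (P3) and \eqref{eq:adm}. If $X\in\cS_{\delta_2}$, then $|\widehat\phi|\geq\delta_2$ on the axis. If in addition \eqref{eq:phi} holds, then $\Re(\overline\phi\,\widehat\phi)>0$ on the axis.
\end{Th}

\begin{proof}
{\em Step 1: a local bound.} Let $p\in\cP_1$ and $E(s):=\cI(p;B_s)$. We use \eqref{eq:quasi} with $\widetilde p=\min\{1,(|x|-s)_+\}\,p$. By \eqref{eq:W1},
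$$
E(s+1)\leq C\big(E(s+1)-E(s)\big)+C\lambda E(s+1)+C(1+s)^3
$$
with some $C\geq1$. For large $L$ we have $C\lambda\leq\frac12$, and so $E(s)\leq(1-\frac1{2C})E(s+1)+(1+s)^3$. Since $E$ is bounded, iteration gives
\begin{equation}\label{eq:localbound}
\cI(p;B_s)\lesssim(1+s)^3\qquad\hbox{for all }s>0 .
\end{equation}

{\em Step 2: passing to the limit.} Suppose that the theorem fails. After translations we find $L_k\to\infty$, integers $m_k$ and $X_k=(\phi_k,\A_k,u_k)\in\cS_{1/k}$ with one of two properties: either $\widehat\phi_k(0)\to0$, or \eqref{eq:phi} holds and $\Re(\overline{\phi_k(0)}\,\widehat\phi_k(0))\leq0$ for all $k$.

By \eqref{eq:excess}, $\A_k\to0$ in $L^6$. By \eqref{eq:localbound} and \eqref{eq:excess}, along a subsequence $\phi_k\to\phi$ and $|u_k|\to u$, weakly in $H^1_{loc}$ and strongly in $L^4_{loc}$. Moreover $\mathbf j_k\to0$ in $L^1_{loc}$, so
\begin{equation}\label{eq:nocurrent}
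\Im(\overline\phi\nabla\phi)=0 .
\end{equation}
Put $\rho:=|\phi|$. For a symmetric $\xi\in C_0^\infty(\R^3)$ we apply \eqref{eq:quasi} to $p_{X_k}$ and $p_{X_k}+(\xi,0)$. In the limit,
\begin{equation}\label{eq:locmin}
\int_{\R^3}2\nabla\rho\cdot\nabla\xi+|\nabla\xi|^2+W(\rho+\xi,u)-W(\rho,u)\,dx\geq0 .
\end{equation}
Hence $-\Delta\rho+2a(a\rho^2-a+b\gamma u^2)\rho=0$. The potential in this equation lies in $L^3_{loc}$. So $\rho$ is continuous, and by Harnack's inequality either $\rho>0$ everywhere or $\rho\equiv0$.

{\em Step 3: $\rho\equiv0$ is impossible.} Otherwise the second variation in \eqref{eq:locmin} gives
\begin{equation}\label{eq:second}
\int_{\R^3}|\nabla\xi|^2+2a(b\gamma u^2-a)\xi^2\,dx\geq0
\end{equation}
for all symmetric test functions. If $m_k\to\infty$ along a subsequence, then $u=0$ by \eqref{eq:localbound}, and \eqref{eq:second} is false. So we may assume that $m_k=m$ is constant.

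We now perturb the second component of $p_{X_k}$ by symmetric test functions supported in $\{r>0\}$. The mass changes by $O(1)$ and $\lambda\to0$, so \eqref{eq:quasi} shows as before that
$$
-\Delta u+\frac{m^2}{r^2}u=2b(a-bu^2)u\qquad\hbox{in }\{r>0\}.
$$
By Lemma \ref{lem:GL}, $u\leq u_*f_m(\sqrt{2ab}\,r)$. In \eqref{eq:second} take $\xi=\xi_0(\sqrt{2ab}\,y)\chi(z/R)$ with a cut-off $\chi$, and let $R\to\infty$. We obtain
$$
\int_{\R^2}\frac ba|\nabla\xi_0|^2+(\gamma f_m^2-1)\xi_0^2\,dy\geq0
$$
for all radial $\xi_0\in C_0^\infty(\R^2)$. This means that $\gamma\geq\gamma_m$, contrary to (P3).

{\em Step 4.} Thus $\rho>0$, and \eqref{eq:nocurrent} gives $\phi=e^{i\alpha}\rho$ with a constant $\alpha$. So $\widehat\phi_k(0)\to e^{i\alpha}\widehat\rho(0)\neq0$. If \eqref{eq:phi} holds, the H\"older bound of Lemma \ref{lem:local} also gives $\phi_k(0)\to e^{i\alpha}\rho(0)$. Both properties in Step 2 are contradicted.
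\end{proof}

\section{Existence of vortons}

In this section $m$ satisfies (P3) and \eqref{eq:adm}. We fix a sufficiently small $\delta\in(0,\delta_2]$. Then we take $L$ large depending on $\delta$, so that in particular $\lambda\leq\delta$. By Theorem \ref{thm:barrier} the degree is defined on $\cS_\delta$. We first show that a string can be inserted at almost no cost.

\begin{Lem}\label{lem:test}
Suppose that $m$ is fixed or that $g>0$. For large $L$ there is $X_0\in\cS_{\delta/4}$ with mass $N$ and $\deg X_0=n$.
\end{Lem}

\begin{proof}
For $P_0=(r_0,z_0)$ with $r_0>0$ let $d_{P_0}(x)$ be the distance from $(r,z)$ to $P_0$, and let
$$
v_{P_0}:=(\zeta/|\zeta|)^n,\qquad\zeta:=r^2+(z-z_0)^2-r_0^2+2ir_0(z-z_0).
$$
We have $\zeta=\big(r-r_0+i(z-z_0)\big)\big(r+r_0-i(z-z_0)\big)$. So $v_{P_0}$ is smooth in $\R^3$ off the circle $\{d_{P_0}=0\}$, it has winding number $n$ along $\Gamma_R$ for large $R$, and $|\nabla v_{P_0}|\leq2|n|/d_{P_0}$.

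In both cases we construct $X_0$ of mass $N$ with $\cJ(X_0)\leq e+o(1)$ and $\phi=|\phi|v$. Here $|v|=1$, and for large $R$ the map $v$ has winding number $n$ along $\Gamma_R$ and satisfies $|\nabla v|\lesssim1/L$ within distance $1$ of $\Gamma_R$. It follows that $\Re(\overline v\widehat\phi)\geq\frac12\widehat{|\phi|}\geq\frac12|\widehat\phi|>0$ on $\Gamma_R$, so $\deg X_0=n$. We start from some $p=(\rho,u)\in\cP_{1/L}$ of mass $N$.

{\em Case 1: $m$ is fixed.} Translate $p$ as in Lemma \ref{lem:ball}, and let $P_0$ lie in the rectangle $K:=[\frac L{40},\frac L{20}]\times[-\frac L{40},\frac L{40}]$. Outside $B_{L/8}$ we have $\Re\zeta>0$, so we can cut off the argument of $\zeta$ there. This gives a symmetric map $v$ with $v=v_{P_0}$ in $B_{L/8}$, $v=1$ outside $B_{L/4}$, and $|\nabla v|\lesssim1/d_{P_0}$. Let
$$
X_0:=\big(\min\{1,d_{P_0}\}\rho v,\ 0,\ u\big).
$$
Since $W(t\rho,u)-W(\rho,u)\leq2a^2\rho^2$ for $0\leq t\leq1$, we get
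$$
\cJ(X_0)-\cI(p)\lesssim\int_{B_{L/4}}\frac{\rho^2+|\nabla\rho|^2}{(1+d_{P_0})^2}\,dx .
$$
The mean of $(1+d_{P_0}(x))^{-2}$ over $P_0\in K$ is $O(L^{-2}\log L)$, uniformly in $x$. By Lemma \ref{lem:inside}, the right-hand side is therefore $O(L^{-1/2}(\log L)^{5/2})$ for some $P_0\in K$.

{\em Case 2: $g>0$.} Replacing $\rho$ by $\min\{\rho,1\}$ does not increase $\cI$. Neither does the Steiner symmetrization of $u$ and $1-\rho$ in the variable $z$. This follows from the P\'olya--Szeg\H{o} inequality, and from the Hardy--Littlewood inequality for $\int(1-\rho^2)u^2$. So we may assume that $0\leq\rho\leq1$ and that $u$ is even in $z$ and nonincreasing in $|z|$.

We look for a large solid torus in the condensate. Let $H(r):=\int_\R w\,dz$. The set $\{w=1\}$ has volume $\gtrsim L^3$, and its projection onto $\R^2$ has area at most $|\partial_zw|_1\lesssim L^2$. For a small constant $c>0$ we therefore have
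$$
\int_{cL}^\infty|\{y:H>t\}|\,dt=\int_{\R^2}(H-cL)_+\,dy\gtrsim L^3.
$$
On the other hand,
$$
\int_0^\infty\sum_{r:\,H(r)=t}2\pi r\,dt=\int_{\R^2}|\nabla H|\,dy\lesssim L^2 .
$$
The set $\{H>t\}$ is a union of annuli, and its area is at most their largest width times $\sum_{H(r)=t}2\pi r$. So $H>cL$ on an interval of length $\gtrsim L$. By monotonicity in $|z|$, we have $w>0$ for $r$ in this interval and $|z|<cL/2$. Hence $u>u_1$ in a solid torus $\cT$ whose meridian section is a disc $D$ of radius $\simeq L$. Moreover $|\cT|\leq N/u_1^2\lesssim L^3$.

Let $P_0$ be the centre of $D$ and $D'$ the concentric disc of half the radius. Let $\vartheta:=\frac\pi2\chi^2$, where $\chi\in C_0^\infty(D;[0,1])$ equals $1$ on $D'$ and $|\nabla\chi|\lesssim1/L$. Since $b\gamma u_1^2>a$, there is $c'>0$ such that in $\cT$
$$
W(\rho\cos\vartheta,u)-W(\rho,u)\leq-c'\vartheta^2\rho^2,\qquad
|\nabla(\rho\cos\vartheta)|^2-|\nabla\rho|^2\leq\rho^2|\nabla\vartheta|^2\lesssim L^{-2}\vartheta\rho^2 .
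$$
The sum of the two left-hand sides is at most $CL^{-4}$. So $\cI(\rho\cos\vartheta,u)\leq\cI(p)+C/L$.

The new first component vanishes on $D'$, and we put the magnetic flux there. Take $\chi_0\in C_0^\infty(D')$ that equals $1$ on the concentric disc of half the radius and satisfies $|\nabla\chi_0|\lesssim1/L$. The field
$$
\A_0:=g^{-1}(1-\chi_0)\Im(\overline{v_{P_0}}\nabla v_{P_0})
$$
is smooth, and it is $O(|x|^{-2})$ at infinity together with its derivatives. Also $|\curl\A_0|\lesssim L^{-2}\mathbf 1_\cT$. Let $\A=\A_0+\nabla\psi$ be its divergence-free part, and put
$$
v:=v_{P_0}e^{ig\psi},\qquad X_0:=(v\rho\cos\vartheta,\A,u).
$$
Outside $D'$ we have $D_\A v=0$. Hence $\cJ(X_0)=\cI(\rho\cos\vartheta,u)+\frac12|\curl\A|_2^2\leq e+C/L$. Finally, the Biot--Savart formula gives $|\A|\lesssim L^{-2}|\cT|^{1/3}$, so $|\nabla v|=g|\A|\lesssim1/L$ outside $D'$.
\end{proof}

The next lemma is a concentration-compactness argument \cite{Lions} along the axis.

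\begin{Lem}\label{lem:compact}
Let $L$ be large and fixed, and let $X_k\in\cS_\delta$ have degree $n$. After passing to a subsequence and translating along the axis, there is $X=(\phi,\A,u)\in\cX$ with $\deg X=n$ such that $u_k\weakto u$ in $Y$, and the number $\ell:=\lim_k\cJ(X_k)-\cJ(X)$ satisfies
$$
\lim_k\|u_k-u\|^2\lesssim\ell\lesssim\delta .
$$
\end{Lem}

\begin{proof}
We move the centres of the balls from Lemma \ref{lem:level}(d) to the origin. Along a subsequence, $\phi_k\weakto\phi$ in $H^1_{loc}$, $\A_k\weakto\A$ in $\cD^{1,2}$, $u_k\weakto u$ in $Y$, and all the limits below exist. The lost mass
$$
M:=\lim_k|u_k-u|_2^2=\lim_k|u_k|_2^2-|u|_2^2
$$
satisfies $M<\beta N$ with a constant $\beta<1$. Each term of $\cJ$ is weakly lower semicontinuous on every ball. Hence
\begin{equation}\label{eq:lsc}
\begin{gathered}
\lim_k\big(|\nabla(u_k-u)|_2^2+|(u_k-u)/r|_2^2\big)\leq\ell,\\
\limsup_{R\to\infty}\limsup_k\cJ(X_k;\R^3\setminus B_R)\leq\ell .
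\end{gathered}
\end{equation}

Consider $p_k^R:=p_\infty+\min\{1,(|x|-R)_+\}(p_{X_k}-p_\infty)$, and let $k\to\infty$ and then $R\to\infty$. We have $p_{X_k}\to p_X$ in $L^4_{loc}$ and $p_X-p_\infty\in L^2\cap L^4$. By \eqref{eq:W2} the errors caused by the cut-off vanish in the limit. So the mass of $p_k^R$ tends to $M$, and the upper limit of $\cI(p_k^R)$ is at most $\ell$. Lemma \ref{lem:level}(c) and \eqref{eq:mass} give
$$
\lambda M\leq(1-c_0)\ell,\qquad M\lesssim\ell+\ell^{3/2}.
$$
By Lemma \ref{lem:level}(a),
$$
e+\delta\geq\cJ(X)+\ell\geq e-\lambda(1+M)+\ell\geq e-\delta+c_0\ell .
$$
Thus $\ell\lesssim\delta$ and $M\lesssim\ell$, which proves the stated inequalities.

By \eqref{eq:lsc} and \eqref{eq:excess} there is $R$ such that $\Theta_{X_k}(x)\lesssim\delta$ for $|x|\geq R$ and large $k$. As $\delta$ is small, Lemma \ref{lem:local} gives $|\widehat\phi_k|>\frac34$ there. On the axis $|\widehat\phi_k|\geq\delta_2$. Since $\widehat\phi_k\to\widehat\phi$ locally uniformly, $\deg X$ is defined and equals $n$.
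\end{proof}

\begin{Th}\label{thm:exist}
Suppose that $m$ is fixed or that $g>0$. For large $L$, and $q\geq0$ small depending on $m$ and $L$, there is a vorton of type $(m,n)$ with $(\phi,\A,u)\in\cS_\delta$, $Q=2\omega N$ and $\omega^2-\omega_0^2\simeq1/L$.
\end{Th}

\begin{proof}
In this proof the terms $O(q^2)$ may depend on $m$ and $L$. By \eqref{eq:small} and \eqref{eq:scaling}, for $X\in\cS_\delta$, $|t-1|\leq\frac14$ and small $q$,
\begin{equation}\label{eq:dil}
\begin{gathered}
\cJ_q(X^t)=\cJ(X^t)+O(q^2),\qquad\cK_q(u^t)=|u^t|_2^2+O(q^2),\\
\Big|\frac d{dt}\cJ(X^t)\Big|+\Big|\frac d{dt}\cJ_q(X^t)\Big|\lesssim L^2,\qquad\frac d{dt}\cK_q(u^t)\simeq L^3 .
\end{gathered}
\end{equation}

{\em Step 1: minimization.} Let
$$
\cN:=\{X\in\cS_\delta:\cK_q(u)=N,\ \deg X=n\},\qquad c:=\inf_\cN\cJ_q .
$$
A dilation of the field $X_0$ of Lemma \ref{lem:test} by a factor $1+O(q^2)$ belongs to $\cN$. So $c\leq e+\delta/3$ for small $q$. A minimizing sequence then satisfies $\cJ(X_k)\leq e+\delta/2$ and $|u_k|_2^2=N+O(q^2)$. Let $X$ and $\ell$ be given by Lemma \ref{lem:compact}. Since $\delta$ is small, $X\in\cS_{\delta/2}$ and $\big||u|_2^2-N\big|\leq\frac12$.

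We expand the functions in \eqref{eq:small} to second order at $u$. The linear terms tend to zero because $u_k\weakto u$, and the remainders are $O(q^2)\|u_k-u\|^2$. For small $q$ this gives
$$
\cJ_q(X)\leq c-\ell/2,\qquad|\cK_q(u)-N|\lesssim\ell .
$$
By \eqref{eq:dil} there is $t$ with $|t-1|\lesssim\ell/L^3$ and $\cK_q(u^t)=N$. Along the dilation from $X$ to $X^t$, both $\cJ$ and $\cJ_q$ change by at most $C\ell/L$, and the mass moves monotonically to $N+O(q^2)$. So this path stays in $\cS_\delta$, and $X^t\in\cN$. Therefore $c\leq c-\ell/2+C\ell/L$. For large $L$ this forces $\ell=0$, and $X\in\cN$ is a minimizer. Replacing $u$ by $|u|$, we may assume that $u\geq0$.

{\em Step 2: the equations.} The inequalities defining $\cS_\delta$ are strict at $X$. So small deformations of the types listed in Section 2 stay in $\cS_\delta$ and keep the degree. Also $\cK_q'(u)u=2N+O(q^2)\neq0$. Hence there is a multiplier $\nu$ such that $X$ is critical for $\cJ_q-\nu\cK_q$ under these deformations.

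The Lagrange rule for the two-parameter family $(\phi(\cdot/t),t^{-1}\A(\cdot/t),su^t)$ shows that the same $\nu$ applies to dilations. This gives
$$
3\nu N=\cJ(X)+2\int_{\R^3}W(p_X)\,dx-|\curl\A|_2^2+O(q^2).
$$
By Lemma \ref{lem:level} and \eqref{eq:excess}, $\nu\simeq1/L$. We put $\omega:=\sqrt{\omega_0^2+\nu}$, $V:=\omega\psi_u$ and $h:=h_u$. Then
$$
\cJ_q-\nu\cK_q=\int_{\R^3}|D_\A\phi|^2+\frac12|\curl\A|^2+|\nabla u|^2+P(|\phi|,u)\,dx+\cH_q(u)-\omega^2\cK_q(u).
$$
Varying $\phi$ and $\A$, and averaging general test functions over $\cO(2)$, we obtain \eqref{eq:phi} and \eqref{eq:A}. Varying $u$ and using the equations of $\psi_u$ and $h_u$, we obtain \eqref{eq:singular} and \eqref{eq:V}. Moreover $Q=2\omega\cK_q(u)=2\omega N$.

The fields $\sigma$ and $\U$ in \eqref{eq:ansatz} belong to $H^1_{loc}$, and $\div\U=0$. The axis has zero capacity, so \eqref{eq:sigma} and \eqref{eq:U} hold weakly in all of $\R^3$. The energy is finite.

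{\em Step 3: regularity and winding.} The system expresses the Laplacian of $(\phi,\A,\sigma,\U,V)$ through products of a field with a gradient and polynomials of degree at most three. The bootstrap from Lemma \ref{lem:local} therefore applies to all the fields and can be continued. So they are smooth with bounded gradients. Hence $|\phi|\to1$, $u\to0$ and $V\to0$ at infinity. By the strong maximum principle, $u>0$ for $r>0$.

By Theorem \ref{thm:barrier} and Lemma \ref{lem:local}, $\Re(\overline\phi\,\widehat\phi)>0$ on the axis and outside a ball. So $\phi$ has no zeros there, and its winding number along $\Gamma_R$ for large $R$ is $\deg X=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We apply Theorem \ref{thm:exist} with $\kappa=1$ and $m$ fixed. For large $L$ we have $\omega_0<\omega<\omega_1$. Let $0<\alpha<\sqrt{\omega_1^2-\omega^2}$. By \eqref{eq:singular}, $-\Delta u+\alpha^2u\leq0$ for $r>0$ and large $|x|$. Since $u$ vanishes on the axis and at infinity, we can compare it with a multiple of the supersolution $e^{-\alpha|x|}$.
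\end{proof}

\section{Asymptotic analysis and nonexistence}

When $m^2/L$ is large, the singular potential pushes the condensate and the string far from the axis.

\begin{Lem}\label{lem:thin}
There are $c,C,\kappa_0>0$, depending only on $a,b,\gamma$, with the following property. Let $\kappa\geq\kappa_0$, let $\delta$ be small, and let $L=m^2/\kappa$ be large. Suppose that $X\in\cS_\delta$ satisfies \eqref{eq:phi}. Then $\{|\phi|\leq\frac12\}$ has volume at most $CL^3$ and lies in $\{r\geq c\kappa^{2/5}L\}$.
\end{Lem}

\begin{proof}
In this proof constants do not depend on $\kappa$. Let $p=p_X$, $Z_s:=\{r<s\}$ and
$$
E(s):=\cI(p;Z_s),\qquad G(s):=E(s)+\int_{Z_s}|p-p_\infty|^2\,dx .
$$
For large $L$ we have $G\lesssim\cI(p)+N\lesssim L^3$, which gives the volume bound. By Lemma \ref{lem:level}(b), $\lambda\lesssim\kappa^{1/5}/L$. So we can choose $c$ such that $R:=c\kappa^{2/5}L$ satisfies $\lambda(4R)^2\leq m^2/2$. Then
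\begin{equation}\label{eq:absorb}
\lambda\int_{Z_s}u^2\,dx\leq\frac12E(s)\qquad\hbox{for }s\leq4R .
\end{equation}

Let $2R\leq s\leq4R-1$, and cut $Z_s$ into cylinders of height $s$. Since $|\{w>0\}|\lesssim L^3$ and $\kappa$ is large, $w$ vanishes on at least half of each of them. Summing the Sobolev--Poincar\'e inequalities, we get $|Z_s\cap\{u\geq u_2\}|\lesssim E(s)^{3/2}$. So $G_*(s)\lesssim E(s)$ by \eqref{eq:W1}.

Next we use \eqref{eq:quasi} with $\widetilde p=p_\infty+\min\{1,(r-s)_+\}(p-p_\infty)$. By \eqref{eq:W2} and \eqref{eq:absorb},
$$
E(s)\lesssim G(s+1)-G(s)+\delta .
$$
We apply Lemma \ref{lem:iter} on $[2R,4R]$ with $\eps\simeq\delta$. For large $L$ its second alternative would give $L^3\gtrsim R^3$, which is false for large $\kappa$. Hence $G(2R)\lesssim\delta$. Together with \eqref{eq:excess} this gives $\Theta_X\lesssim\delta$ in $Z_R$. By Lemma \ref{lem:local}, $|\phi|>\frac12$ there.
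\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Part (a) follows from Theorem \ref{thm:exist} and Lemma \ref{lem:ball}.

For (b), fix a large $\kappa$ and let $L=m^2/\kappa$. By \eqref{eq:gamma}, (P3) holds for large $m$. Since $g>0$, Theorem \ref{thm:exist} gives a vorton in $\cS_\delta$. By Lemma \ref{lem:thin} its core lies in $\{r\geq R\}$ with $R=c\kappa^{2/5}L$. The meridian section of the core has area at most $CL^3/R=Cc^{-3}\kappa^{-6/5}R^2$, which is less than $\eps R^2$ if $\kappa$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
If $\gamma>1$, then by \eqref{eq:gamma} Theorem \ref{thm:main1} applies to every $m$ with $m^2\geq4b\gamma/a$.

Let $\gamma\leq1$, let $(\phi,\sigma)$ be a smooth finite-energy solution, and put $s:=|\phi|^2-1$. Then \eqref{eq:sigma} reads
$$
-\Delta\sigma+\big(2b^2|\sigma|^2+2ab\gamma s\big)\sigma=(\omega^2-\omega_1^2)\sigma .
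$$
The potential belongs to $L^2(\R^3)$. By the theorem of Koch and Tataru \cite{KT}, a Schr\"odinger operator on $\R^d$ with potential in $L^{(d+1)/2}$ has no positive eigenvalues. Hence $(\omega_1^2-\omega^2)|\sigma|^2\geq0$.

Now multiply the equations by $x\cdot\nabla\overline\phi$ and $x\cdot\nabla\overline\sigma$, with a cut-off at infinity. This gives the Pohozaev identity
$$
\int_{\R^3}|\nabla\phi|^2+|\nabla\sigma|^2\,dx+3\int_{\R^3}a^2s^2+2ab\gamma s|\sigma|^2+b^2|\sigma|^4+(\omega_1^2-\omega^2)|\sigma|^2\,dx=0 .
$$
For $0<\gamma\leq1$ the second integrand is nonnegative. So $\phi$ and $\sigma$ are constant, and $\sigma=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Almeida} L. Almeida: {\em Topological sectors for Ginzburg--Landau energies}, Rev. Mat. Iberoamericana {\bf 15} (1999), 487--545.

\bibitem{BBR} M. Badiale, V. Benci, S. Rolando: {\em A nonlinear elliptic equation with singular potential and applications to nonlinear field equations}, J. Eur. Math. Soc. {\bf 9} (2007), 355--381.

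\bibitem{BCS} R.A. Battye, N.R. Cooper, P.M. Sutcliffe: {\em Stable Skyrmions in two-component Bose--Einstein condensates}, Phys. Rev. Lett. {\bf 88} (2002), 080401.

\bibitem{BC} R.A. Battye, S.J. Cotterill: {\em Stable cosmic vortons in bosonic field theory}, Phys. Rev. Lett. {\bf 127} (2021), 241601.

\bibitem{BS} R.A. Battye, P.M. Sutcliffe: {\em Vorton construction and dynamics}, Nuclear Phys. B {\bf 814} (2009), 180--194.

\bibitem{BF} V. Benci, D. Fortunato: {\em Spinning Q-balls for the Klein--Gordon--Maxwell equations}, Comm. Math. Phys. {\bf 295} (2010), 639--668.

\bibitem{BOS} F. Bethuel, G. Orlandi, D. Smets: {\em Vortex rings for the Gross--Pitaevskii equation}, J. Eur. Math. Soc. {\bf 6} (2004), 17--94.

\bibitem{BKM} B. Bieganowski, A. Konysz, J. Mederski: {\em Semiclassical states for the curl-curl problem}, arXiv preprint, December 2023.

\bibitem{BCDT} R. Brandenberger, B. Carter, A.-C. Davis, M. Trodden: {\em Cosmic vortons and particle physics constraints}, Phys. Rev. D {\bf 54} (1996), 6059--6071.

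\bibitem{Brezis} H. Brezis: {\em Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim. {\bf 12} (1984), 271--282.

\bibitem{CC} L.A. Caffarelli, A. C\'ordoba: {\em Uniform convergence of a singular perturbation problem}, Comm. Pure Appl. Math. {\bf 48} (1995), 1--12.

\bibitem{DS1} R.L. Davis, E.P.S. Shellard: {\em The physics of vortex superconductivity II}, Phys. Lett. B {\bf 209} (1988), 485--490.

\bibitem{DS2} R.L. Davis, E.P.S. Shellard: {\em Cosmic vortons}, Nuclear Phys. B {\bf 323} (1989), 209--224.

\bibitem{FT} I. Fonseca, L. Tartar: {\em The gradient theory of phase transitions for systems with two potential wells}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 111} (1989), 89--102.

\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli: {\em The sharp quantitative isoperimetric inequality}, Ann. of Math. {\bf 168} (2008), 941--980.

\bibitem{GMS} M. Gaczkowski, J. Mederski, J. Schino: {\em Multiple solutions to cylindrically symmetric curl-curl problems and related Schr\"odinger equations with singular potentials}, arXiv:2006.03565.

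\bibitem{GRV} J. Garaud, E. Radu, M.S. Volkov: {\em Stable cosmic vortons}, Phys. Rev. Lett. {\bf 111} (2013), 171602.

\bibitem{HH} R.-M. Herv\'e, M. Herv\'e: {\em \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 11} (1994), 427--440.

\bibitem{JM} S. Jimbo, Y. Morita: {\em Ginzburg--Landau equations and stable solutions in a rotational domain}, SIAM J. Math. Anal. {\bf 27} (1996), 1360--1385.

\bibitem{KT} H. Koch, D. Tataru: {\em Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. {\bf 267} (2006), 419--449.

\bibitem{LS} Y. Lemperiere, E.P.S. Shellard: {\em Vorton existence and stability}, Phys. Rev. Lett. {\bf 91} (2003), 141601.

\bibitem{Lions} P.-L. Lions: {\em The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 109--145.

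\bibitem{Modica} L. Modica: {\em The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. {\bf 98} (1987), 123--142.

\bibitem{Rabinowitz} P.H. Rabinowitz: {\em On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. {\bf 43} (1992), 270--291.

\bibitem{RV} E. Radu, M.S. Volkov: {\em Stationary ring solitons in field theory --- knots and vortons}, Phys. Rep. {\bf 468} (2008), 101--151.

\bibitem{RS} J. Rubinstein, P. Sternberg: {\em Homotopy classification of minimizers of the Ginzburg--Landau energy and the existence of permanent currents}, Comm. Math. Phys. {\bf 179} (1996), 257--263.

\bibitem{RA} J. Ruostekoski, J.R. Anglin: {\em Creating vortex rings and three-dimensional Skyrmions in Bose--Einstein condensates}, Phys. Rev. Lett. {\bf 86} (2001), 3934--3937.

\bibitem{Witten} E. Witten: {\em Superconducting strings}, Nuclear Phys. B {\bf 249} (1985), 557--592.

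\end{thebibliography}

\end{document}
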